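\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb}
\usepackage{fullpage}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\numberwithin{equation}{section}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\diag}{diag}
\def\eps{\varepsilon}
\allowdisplaybreaks

\begin{document}

\title{Oscillatory solitons of non-integrable U(1)-invariant mKdV equations: Number of peaks and admissible frequencies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Solitary waves $e^{i\nu t}f(x-ct)$ with $\nu\neq0$, known as oscillatory solitons, are studied for all $U(1)$-invariant complex mKdV equations with real coefficients in the regime of slow modulation, $|\nu|\ll c^{3/2}$. The one-peak wave of the Hirota equation and the two-peak wave of the Sasa-Satsuma equation are shown to be the first two members of a sequence of waves with any number of peaks. A sharp threshold is found for a ratio of the coefficients. Above it, apart from an explicit discrete set, each equation has oscillatory solitons at infinitely many frequencies accumulating at zero. Below it, no oscillatory soliton is close to a train of ordinary solitons. For every equation other than the Hirota and Sasa-Satsuma equations, only countably many small frequencies are admissible at a given speed. Hence these two equations are characterized by having an oscillatory soliton for every speed and frequency in the kinematic range.
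\end{abstract}

\keywords{complex mKdV equation, Hirota equation, Sasa-Satsuma equation, oscillatory soliton, embedded soliton, separatrix map}

\maketitle

\section{Introduction}

The modified Korteweg-de Vries (mKdV) equation has a family of complex extensions that are invariant under $U(1)$ phase rotations,
\begin{equation}\label{pde}
u_t+(\alpha u\bar u_x+\beta u_x\bar u)u+u_{xxx}=0 ,
\end{equation}
with real constants $\alpha,\beta$. These equations are used as models of short optical pulses and of water wave packets, and the case $\beta=2\alpha$ governs lower hybrid waves in a plasma \cite{KSC}. Whenever $\alpha+\beta>0$ they inherit the ordinary $\sech$ solitons of the mKdV equation, multiplied by a constant phase. Two of the equations are integrable: the Hirota equation $\alpha=0<\beta$ \cite{Hir} and the Sasa-Satsuma equation $\beta=3\alpha>0$ \cite{SS}.

Anco, Mia and Willoughby \cite{AMW1,AMW2} wrote the modulated solitary waves of these two equations in the form
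\begin{equation}\label{osc}
u(t,x)=e^{i\nu t}f(x-ct),\qquad \nu\neq0,
\end{equation}
and named them \emph{oscillatory solitons}. Theorem~1 of \cite{AMW1} gives such a wave, for both equations, at every speed $c$ and frequency $\nu$ in the kinematic range
\begin{equation}\label{kin}
(c/3)^3+(\nu/2)^2>0 .
\end{equation}
For $c>0$, the amplitude $|f|$ has one peak in the Hirota case and two peaks in the Sasa-Satsuma case.

Much less is known for the other equations \eqref{pde}. Anco, Mohiuddin and Wolf \cite{AMoW} showed that a smooth solitary wave with a real envelope and a non-zero linear phase occurs only for the Hirota equation. A general wave \eqref{osc} resonates with a linear wave, so it is an embedded soliton \cite{CMYK}, and a dimension count suggests that it should be exceptional. Yang \cite{Yang} and Pelinovsky and Yang \cite{PY} studied the stability of a one-parameter family of embedded $\sech$ solitons. Multi-hump embedded solitons have been found by asymptotic and numerical methods for the third-order Schr\"odinger equation with nonlinearity $|u|^2u$ \cite{CA,YA}. Mielke, Holmes and O'Reilly \cite{MHO} proved that, under generic hypotheses, a homoclinic orbit to a reversible saddle-centre generates cascades of multi-pulse orbits. Their theory does not apply at $\nu=0$, where the centre eigenvalue vanishes. These works leave open which non-integrable equations \eqref{pde} have slowly modulated oscillatory solitons, and whether any of them can have one throughout the range \eqref{kin}.

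The present paper addresses both questions, with no restriction on the shape or the number of peaks of $f$. The answers are expressed through
\begin{equation}\label{params}
\lambda=\frac{4(\beta-2\alpha)}{\alpha+\beta},\qquad \eps=\frac{|\nu|}{c^{3/2}} .
\end{equation}
The Hirota and Sasa-Satsuma equations have $\lambda=4$ and $\lambda=1$.

In section~\ref{map}, we rewrite the equation for $f$ as an oscillator coupled to a spinor, and we derive the map that carries the spinor from one peak of $|f|$ to the next. This is a separatrix map in the sense of \cite{TZ}, and it has the same form as the kicked top \cite{HKS}.

In section~\ref{slow}, we first construct oscillatory solitons with $N$ peaks for every $N\geq1$ (Theorem~\ref{thm:N}). They bifurcate at $\eps=0$ from explicit values of $\lambda$, which include $\lambda=4$ for $N=1$ and $\lambda=1$ for $N=2$. We then fix the equation and find the threshold
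\begin{equation}\label{star}
\lambda_*=-\Big(\frac2\pi\log(1+\sqrt2)\Big)^2\approx-0.315
\end{equation}
(Theorem~\ref{thm:threshold}). For $\lambda>\lambda_*$, outside an explicit discrete set, there are oscillatory solitons which approach trains of ordinary solitons along a sequence $\eps\to0$. For $\lambda<\lambda_*$ there are no such solitons.

In section~\ref{rigid}, we prove that every equation \eqref{pde} other than the Hirota and Sasa-Satsuma equations has oscillatory solitons for at most countably many small $\eps$ (Theorem~\ref{thm:countable}). This turns Theorem~1 of \cite{AMW1} into a characterization of the two integrable equations.

Section~\ref{conclude} has some concluding remarks, and the longer estimates are carried out in three appendices.

Throughout, an oscillatory soliton means a solution \eqref{osc} whose profile $f$ is smooth, non-zero and square integrable. The argument of $f$ will be written as $x$. Constants in $O(\cdot)$, $\lesssim$, $\asymp$ are locally uniform in $\lambda$.

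\section{Derivation of the peak-to-peak map}\label{map}

\subsection{Profile equation}
The profile of a wave \eqref{osc} satisfies
\begin{equation}\label{ode}
f'''-cf'+i\nu f+\alpha f^2\bar f'+\beta|f|^2f'=0 .
\end{equation}
On a unit interval $I$ where $\|f\|_{L^2(I)}\leq1$, this gives $\|f'''\|_{L^1(I)}\lesssim\|f\|_{W^{1,\infty}(I)}$, and then interpolation yields
\begin{equation}\label{local}
\|f\|_{W^{2,\infty}(I)}\lesssim\|f\|_{L^2(I)} .
\end{equation}
So $f,f',f''$ tend to zero for a soliton. Multiplying \eqref{ode} by $\bar f$, taking the real part, and integrating twice, we get
\begin{equation}\label{poh}
3\int|f'|^2dx+c\int|f|^2dx=\tfrac12(\alpha+\beta)\int|f|^4dx .
\end{equation}
Hence there are no solitons with $c>0$ unless $\alpha+\beta>0$. Using scalings and complex conjugation, we normalize from now on
\[
\alpha+\beta=6,\qquad c=1,\qquad \nu=-\eps<0 .
\]

Introduce
\[
a=|f|,\quad \theta=\arg f,\quad j=\Im(\bar ff'),\quad w=f''-f+2a^2f,\quad r=\Re(\bar fw).
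\]
The function $w$ is the defect of $f$ in the equation for the ordinary soliton $\sech x$. Since $\lambda=4-2\alpha$, equation \eqref{ode} becomes
\begin{equation}\label{sys}
f''=f-2a^2f+w,\qquad w'=i(\eps-\lambda j)f,\qquad j'=\Im(\bar fw).
\end{equation}
This system has two first integrals. For a solution that decays at either end, they give
\begin{equation}\label{ints}
|w|^2=j(2\eps-\lambda j),\qquad |f'|^2=a^2-a^4+2r .
\end{equation}
At a zero of $f$ these relations would force $w=f'=0$, so a non-trivial solution has no zeros. They also imply $aa''=\frac12a'^2+\frac32j^2/a^2+\frac12a^2(1-3a^2)$, whence
\begin{equation}\label{convex}
a''\geq a/8\quad\text{wherever } a\leq\tfrac12 .
\end{equation}
Equation \eqref{ode} and the relations \eqref{ints} are invariant under the reflection $f(x)\to\bar f(-x)$.

The linearization of \eqref{ode} at $f=0$ has the exponents
\[
\rho_\pm=\pm k+i\kappa,\qquad \rho_0=-2i\kappa,\qquad\text{where } k^2-3\kappa^2=1,\quad 2\kappa(k^2+\kappa^2)=\eps,\quad k>0 .
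\]
Its unstable manifold is therefore swept out by the phase rotations of one solution,
\begin{equation}\label{series}
f_\eps=e^{\rho_+x}\big(1+b_1e^{2kx}+b_2e^{4kx}+\cdots\big).
\end{equation}
The series converges for large negative $x$. The solution is real analytic in $(x,\eps,\lambda)$, including at $\eps=0$, where it equals $\sech(x-\log2)$.

\begin{lem}\label{lem:sym}
Up to a translation and a phase, the profile of an oscillatory soliton is $f_\eps$. The solution $f_\eps$ is a soliton if and only if $a'=j'=0$ at some point. This point $x_*$, called the centre, is unique.
\end{lem}

\begin{proof}
By \eqref{convex} and \eqref{local}, a soliton decays exponentially, so it lies on the unstable manifold. The same holds for its reflection. Hence $a$ and $j$ are even about some point. Conversely, suppose $a'=j'=0$ at $x_*$. After a phase rotation, $f$ and $f''$ are real and $f'$ is imaginary there, so $f(x_*+x)=\bar f(x_*-x)$. Two such points would make $a$ periodic.
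\end{proof}

\subsection{Spinor form}
Let $e_1,e_2$ be the standard basis of $\mathbb C^2$, and let $\Psi=(p,q)^T$ solve the Zakharov-Shabat system with zero spectral parameter,
\[
\Psi'=B(f_\eps)\Psi,\qquad \Psi(-\infty)=\sqrt\eps\,e_2,\qquad B(F)=\frac i2\begin{pmatrix}0&F\\ \lambda\bar F&0\end{pmatrix}.
\]
Then $\lambda|p|^2+|q|^2=\eps$. The pair $(2p\bar q,2|p|^2)$ satisfies the same linear equations as $(w,j)$ in \eqref{sys} and vanishes at $-\infty$. Thus
\[
w=2p\bar q,\qquad j=2|p|^2,\qquad |\Psi|^2\asymp\eps+j .
\]
The reflected solution has the spinor $\bar\Psi(-x)$.

We also use the phase-invariant variables $s=(X,Y,J)$, defined by $\eps(X+iY)=we^{-i\theta}$ and $\eps J=j$. They obey
\begin{equation}\label{red}
\begin{gathered}
a''=a-2a^3+\eps^2J^2/a^3+\eps X,\\
X'=\eps JY/a^2,\qquad Y'=(1-\lambda J)a-\eps JX/a^2,\qquad J'=aY .
\end{gathered}
\end{equation}
Reflection acts by $R(X,Y,J)=(X,-Y,J)$, and a centre is a critical point of $a$ at which $Y=0$.

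A critical point of $a$ will be called a \emph{peak} if $a>\frac12$ and a \emph{valley} otherwise. Put
\[
\hat\Psi=(pe^{-i\theta},q)^T,\qquad G=\exp B(\pi/2),\qquad D(\Omega)=\diag(e^{-i\Omega},1).
\]
We write $[\,\cdot\,]_1,[\,\cdot\,]_2$ for the components of a vector, and $\doteq$ for equality up to a unimodular scalar factor. The following result is derived in Appendix~\ref{A}.

\begin{lem}\label{lem:pass}
For small $\eps$, the first critical point of $|f_\eps|$ is a peak, at which $\hat\Psi\doteq\sqrt\eps\,Ge_2+O(\eps^{3/2})$. Let $x_1$ be any peak at which $\eta=|\Psi|^2$ is sufficiently small, and put $\hat p=[G\hat\Psi(x_1)]_1$. Then $x_1$ is a non-degenerate maximum of height $1+O(\eta)$, and one of the following holds.

{\rm(i)} The amplitude decreases exponentially to zero on $(x_1,\infty)$, and $\hat p=O(\eta^{3/2})$.

{\rm(ii)} The next two critical points are a non-degenerate valley $x_0$ and a peak $x_2$, with
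\begin{equation}\label{themap}
\begin{gathered}
\hat\Psi(x_2)\doteq G\,D(\Omega)\,G\,\hat\Psi(x_1)+O(\eta^{3/2}),\\
\Omega=\tfrac\pi2+\tfrac12\big(3\eps+2(1-4\lambda)|\hat p|^2\big)\log(1/\eta).
\end{gathered}
\end{equation}
Moreover, $j_0=j(x_0)$ and $L=x_2-x_1$ satisfy
\begin{gather*}
a(x_0)^2\asymp j_0,\qquad \sqrt{j_0/2}=(1+O(\sqrt\eta))|\hat p|+O(\eta^{3/2}),\\
L=(1+O(\eta))\log(1/j_0)+O(1),\qquad \theta(x_2)-\theta(x_1)=\pi/2+O(\eta L),\\
\hat\Psi(x_0)\doteq D(\pi/4)G\hat\Psi(x_1)+O(\eta+\eta^{3/2}L).
\end{gather*}
In both cases, $|\Psi|^2\asymp\eta$ until the next peak.
\end{lem}

Deep valleys require an estimate whose error is relative to the depth. Let $s_1$ denote the value of $s$ at the first peak of $f_\eps$, and define the entire functions
\begin{equation}\label{CS}
C=\cos(\pi\sqrt\lambda/2),\qquad S=\frac{\sin(\pi\sqrt\lambda/2)}{\sqrt\lambda},\qquad C^2+\lambda S^2=1 .
\end{equation}
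The next result is derived in Appendix~\ref{B}.

\begin{lem}\label{lem:deep}
In case {\rm(ii)} of Lemma~\ref{lem:pass}, suppose $\eps$ and $J(x_0)$ are sufficiently small. Then there are complex numbers $\omega^\pm$, of common modulus $|\omega|\asymp J(x_0)^{1/2}$, such that, with $\ell=\log(1/(\eps|\omega|^2))$,
\begin{gather}
s(x_2)=s_1+\mathcal L\omega^++O(\ell|\omega|^2),\qquad Rs(x_1)=s_1+\mathcal L\omega^-+O(\ell|\omega|^2),\label{deep1}\\
\omega^+=\overline{\omega^-}\exp\big(-i(\pi/2+3\kappa\ell/k+O(\eps))\big),\label{deep2}\\
\arg(X+iY)(x_0)=-\arg\omega^-+(3\kappa/k)\log a(x_0)-\pi/4+O(\sqrt\eps)\mod 2\pi .\label{deep3}
\end{gather}
Here $\mathcal L:\mathbb C\to\mathbb R^3$ is an injective real-linear map, continuous in $\eps$, with
\[
\mathcal L\omega=(\Re\omega,\,C\Im\omega,\,S\Im\omega)+O(\eps|\omega|).
\]
\end{lem}

\section{Slowly modulated oscillatory solitons}\label{slow}

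Let $x_1<x_2<\cdots$ now be the successive peaks of $f_\eps$, and put
\[
V_m=G^{-1}\hat\Psi(x_{m+1})/\sqrt\eps,\qquad \tau=\eps\log(1/\eps).
\]
If $f_\eps$ decays after its $N$th peak, put $V_N=e_2$. The leading part of the map \eqref{themap} is the matrix
\[
M=e^{i\pi/4}D(\pi/2)G^2=\begin{pmatrix}e^{-i\pi/4}C&ie^{-i\pi/4}S\\ i\lambda e^{i\pi/4}S&e^{i\pi/4}C\end{pmatrix},
\]
which has determinant $1$ and trace $\sqrt2\,C$. While $V_m$ stays bounded, Lemma~\ref{lem:pass} gives $V_0\doteq e_2+O(\eps)$ and
\begin{equation}\label{rec}
\begin{gathered}
V_m\doteq\Xi-i\tau\,g\big(2|[\Xi]_1|^2\big)[\Xi]_1e_1+O(\eps),\\
\Xi=MV_{m-1},\qquad g(J)=\tfrac12\big(3+(1-4\lambda)J\big).
\end{gathered}
\end{equation}
Note that $\lambda>\lambda_*$ is equivalent to $|C|<\sqrt2$. In this case we define $\gamma\in(0,\pi)$ by
\[
\cos\gamma=C/\sqrt2 .
\]

\subsection{Waves with $N$ peaks}
Let $T_m$ and $U_m$ be the Chebyshev polynomials of the first and second kind, evaluated at $C/\sqrt2$, and put $\Pi_N(\lambda)=SU_{N-1}$. Let $\Lambda_N$ be the set of real zeros of $\Pi_N$ that are not zeros of $\Pi_1,\dots,\Pi_{N-1}$. Explicitly, $\Lambda_1=\{4,16,36,\dots\}$, and for $N\geq2$,
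\[
\Lambda_N=\big\{\lambda:\ S\neq0,\ \ C=\sqrt2\cos(\pi l/N)\ \text{for some $0<l<N$ coprime to $N$}\big\}.
\]
The choice $l=1$ gives $1\in\Lambda_2$, $\frac14\in\Lambda_3$, $0\in\Lambda_4$, and further values decreasing to $\lambda_*$ as $N\to\infty$. In particular, no $\Lambda_N$ is empty.

\begin{thm}\label{thm:N}
Let $N\geq1$ and $\lambda_0\in\Lambda_N$. For all small $\eps>0$ there is a value $\lambda(\eps)$, tending to $\lambda_0$ as $\eps\to0$, for which $f_\eps$ is an oscillatory soliton with exactly $N$ peaks. Uniformly in $x$,
\begin{equation}\label{train}
f_\eps(x)=\sum_{m=1}^N i^{m-1}\sech(x-x_m)+o(1),\qquad x_{m+1}-x_m=\log(1/\eps)+O(1).
\end{equation}
Conversely, if $N$-peak solitons exist along a sequence $(\lambda,\eps)\to(\lambda_0,0)$, then $\Pi_N(\lambda_0)=0$.
\end{thm}

\begin{proof}
For fixed $m$, equation \eqref{rec} gives $V_m\doteq M^me_2+O(\tau)$. By the Cayley-Hamilton theorem,
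\[
[M^me_2]_1=ie^{-i\pi/4}\,\Pi_m,\qquad \Re[M^me_2]_2=T_m .
\]
Taking $V_N=e_2$ proves the converse statement.

Now let $\lambda$ be near $\lambda_0\in\Lambda_N$. Then $\Pi_1,\dots,\Pi_{N-1}$ stay away from zero. By Lemma~\ref{lem:pass}, the first $N$ peaks and the valleys between them exist and depend continuously on $\lambda$, and $J$ tends to $J_m=2\Pi_m^2$ at the $m$th valley.

We compute the limit of $Y$ at these points. Across a peak the limiting spinor is multiplied by $G^2$, which is the flow $J_\psi=Y$, $Y_\psi=1-\lambda J$ over an interval of length $\pi$ centred at the peak. Hence at the $m$th peak $2SY=J_m-J_{m-1}$, with $J_0=0$. This gives
\[
Y=S(U_{m-1}^2-U_{m-2}^2)=\Pi_{2m-1},
\]
where $U_{-1}=0$, and the formula extends to $S=0$ by continuity. At the $m$th valley, the last formula in Lemma~\ref{lem:pass} gives
\[
Y=2\Im\big(e^{i\pi/4}[M^me_2]_1\overline{[M^me_2]_2}\,\big)=2SU_{m-1}T_m=\Pi_{2m}.
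\]
So at the $N$th critical point of $a$, the value of $Y$ tends to $\Pi_N(\lambda)$, uniformly for $\lambda$ near $\lambda_0$.

The zeros of $S$ and of the Chebyshev polynomials are simple, and $dC/d\lambda=-\pi S/4$. Thus $\lambda_0$ is a simple zero of $\Pi_N$, and the intermediate value theorem provides $\lambda(\eps)\to\lambda_0$ with $Y=0$. By Lemma~\ref{lem:sym}, $f_\eps$ is then a soliton with $2N-1$ critical points, of which $N$ are peaks.

Near each peak, $f_\eps e^{-i\theta(x_m)}$ converges to $\sech(x-x_m)$ on bounded intervals. Elsewhere $a$ is small by \eqref{convex}. The spacings and phase increments in Lemma~\ref{lem:pass} then give \eqref{train}.
\end{proof}

\subsection{Drift of the rotation angle}
When $\lambda>\lambda_*$ and $S\neq0$, the matrix $M$ has the eigenvalues $e^{\pm i\gamma}$ and the eigenvectors
\[
v_\pm=\tfrac12\big(\pm e^{-i\pi/4}S/\sin\gamma,\ 1\pm\cot\gamma\big)^T,\qquad v_++v_-=e_2 .
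\]
For a vector $\xi_+v_++\xi_-v_-$, the ratio $\zeta=\xi_+/\xi_-$ is unaffected by scalar factors. Let $\zeta_m$ be this ratio for $V_m$.

\begin{lem}\label{lem:drift}
Suppose $\lambda>\lambda_*$ and $SC\neq0$, and put
\begin{equation}\label{d}
d=\frac32\cot\gamma\;\frac{1+(1-3\lambda)S^2}{1+\lambda S^2}.
\end{equation}
There is a smooth function $\chi$ near the unit circle such that, for any fixed $K$, for small $\eps$, and for all $1\leq m\leq K/\tau$ for which $V_m$ is defined,
\[
\log\zeta_m=im(2\gamma+\tau d)+\tau\big(\chi(\zeta_m)-\chi(1)\big)+O(m\eps)\mod 2\pi i .
\]
\end{lem}

\begin{proof}
The vectors $v_\pm$ are orthogonal for the conserved form $\lambda|p|^2+|q|^2$, which takes the values $\frac12(1\pm\cot\gamma)$ on them. This form equals $1$ on $V_m$ and on $\Xi$. Hence these vectors are bounded while $|\zeta|$ is near $1$, and
\[
J=2|[\Xi]_1|^2=\frac{S^2}{\sin^2\gamma}\,\frac{|\zeta-1|^2}{(1+\cot\gamma)|\zeta|^2+1-\cot\gamma},
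\]
where $\zeta$ is the ratio for $\Xi$. Expanding $e_1$ in $v_\pm$ turns \eqref{rec} into
\begin{gather*}
\log\zeta_m=\log\zeta_{m-1}+2i\gamma+\tau h(e^{2i\gamma}\zeta_{m-1})+O(\eps),\\
h(\zeta)=-\tfrac i2\,g(J)\big((1-\cot\gamma)(1-\zeta^{-1})+(1+\cot\gamma)(\zeta-1)\big).
\end{gather*}

On each circle $|\zeta|=\mathrm{const}$, the function $h$ is a trigonometric polynomial of degree at most $2$, with a purely imaginary mean $i\tilde d(|\zeta|)$. On the unit circle, the last bracket has mean $-2\cot\gamma$, and its product with $|\zeta-1|^2$ has mean $-6\cot\gamma$. Using $2\sin^2\gamma=1+\lambda S^2$, we find $\tilde d(1)=d$.

Since $C\neq0$, neither $e^{2i\gamma}$ nor $e^{4i\gamma}$ equals $1$. So the equation
\[
\chi(e^{2i\gamma}\zeta)-\chi(\zeta)=h(e^{2i\gamma}\zeta)-i\tilde d(|\zeta|)
\]
can be solved harmonic by harmonic. As $\tau^2=O(\eps)$, the quantity $\log\zeta_m-\tau\chi(\zeta_m)$ then increases by $2i\gamma+i\tau\tilde d(|\zeta_{m-1}|)+O(\eps)$ at each step. Its real part shows inductively that $|\zeta_m|=1+O(\tau+m\eps)$, which tends to $1$ for $m\leq K/\tau$. Therefore $\tau\tilde d(|\zeta_m|)=\tau d+O(\eps)$, and summation completes the proof.
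\end{proof}

The drift pushes the waves of Theorem~\ref{thm:N} away from $\lambda=\lambda_0$. The only exceptions are the two integrable cases.

\begin{prop}\label{prop:bounded}
Fix $\lambda\notin\{1,4\}$ and $N\geq1$. For all sufficiently small $\eps$, there is no oscillatory soliton with $N$ peaks.
\end{prop}

\begin{proof}
Suppose such solitons exist along a sequence $\eps\to0$. By Theorem~\ref{thm:N}, $\Pi_N(\lambda)=0$. This requires $\lambda>\lambda_*$, since otherwise $S>0$ and $U_{N-1}>0$. The case $SC=0$ means $\lambda=n^2$ for an integer $n\geq3$, and it is excluded in Appendix~\ref{C}.

Assume $SC\neq0$. Then $N\gamma\in\pi\mathbb Z$. Putting $\zeta_N=1$ in Lemma~\ref{lem:drift} gives $\tau d=O(\eps)$, so $d=0$. Hence $\lambda>\frac13$, and the number $\Sigma=\sin^2(\pi\sqrt\lambda/2)$ satisfies
\[
(3\lambda-1)\Sigma=\lambda,\qquad \Sigma=1-C^2=-\cos2\gamma,\qquad 0<\Sigma<1 .
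\]
The second relation shows that $\Sigma$ is algebraic. Therefore both $\lambda$ and $e^{i\pi\sqrt\lambda}$ are algebraic. By the Gelfond-Schneider theorem, $e^{i\pi b}$ is transcendental for every irrational algebraic $b$ \cite[Ch.~10]{Niv}. So $\sqrt\lambda$ is rational, and then so is $\Sigma$.

The only rational values of the cosine at rational multiples of $\pi$ are $0,\pm\frac12,\pm1$ \cite[Cor.~3.12]{Niv}. Thus $\Sigma=\frac12$, which gives $\lambda=1$. This is a contradiction.
\end{proof}

\subsection{Existence threshold}
Define the discrete set
\[
\mathcal E=\big\{\lambda\in\mathbb R:\ C\,\big(1+(1-3\lambda)S^2\big)=0\big\}\subset(\tfrac13,\infty).
\]

\begin{thm}\label{thm:threshold}
{\rm(i)} Let $\lambda>\lambda_*$, $\lambda\notin\mathcal E$, and $\delta>0$. For all sufficiently small $\eps_1$, the interval $[\eps_1,(1+\delta)\eps_1]$ contains a value $\eps$ for which there is an oscillatory soliton with $\|w\|_\infty=O(\eps)$. Unless $\lambda=4$, its number of peaks tends to infinity as $\eps_1\to0$.

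{\rm(ii)} Let $\lambda<\lambda_*$. There is $\delta>0$ such that no oscillatory soliton has $\eps<\delta$ and $\|w\|_\infty<\delta$.
\end{thm}

\begin{proof}
(i) The case $\lambda=4$ is given by the explicit Hirota soliton \cite{AMW1}, and the other cases with $S=0$ are treated in Appendix~\ref{C}. Suppose $S\neq0$, so that $d\neq0$.

Over the given interval, $\tau$ increases by $(\delta+o(1))\tau(\eps_1)$. Choose $m\asymp1/\tau(\eps_1)$ so that $m\tau d$ varies by at least $4\pi$. If, for some $\eps$ in the interval, $f_\eps$ decays after at most $m$ peaks, we have found a soliton.

Otherwise, the peak $x_{m+1}$ exists throughout the interval and depends continuously on $\eps$. By Lemma~\ref{lem:drift}, $\zeta_m$ comes within $o(1)$ of every point on the unit circle. The value of $Y$ at $x_{m+1}$ is a continuous function of $\zeta_m$. It equals $S$ at $\zeta=1$, where $GV_m\doteq Ge_2$. It equals $-S$ at $\zeta=e^{-2i\gamma}$, where $GV_m\doteq G^{-1}e_2$. So $Y$ vanishes at $x_{m+1}$ for some $\eps$, and Lemma~\ref{lem:sym} gives a soliton.

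In both cases the vectors $V_l$ are uniformly bounded, so $w=O(\eps)$. The claim about the number of peaks follows from Proposition~\ref{prop:bounded}.

(ii) Here $M$ has real eigenvalues $e^{\pm b}$ with $b>0$. Since $S\neq0$, we can again write $e_2=v_++v_-$ with non-zero eigenvectors $v_\pm$. For $\lambda<0$, relation \eqref{ints} gives $|\lambda|j^2\leq|w|^2$. Hence $\eta\lesssim\delta$ at every peak, and Lemma~\ref{lem:pass} yields
\[
V_m\doteq MV_{m-1}+o(1)|V_{m-1}|,
\]
uniformly as $\delta\to0$. This includes the final step, with $V_N=e_2$.

The ratio $|\xi_-/\xi_+|$ starts at $1+o(1)$. While it is at most $2$, each step multiplies it by $e^{-2b}$ and adds $o(1)$. So it stays below $\frac12(1+e^{-2b})<1$ for all $m\geq1$. But for $V_N=e_2$ it equals $1$.
\end{proof}

For example, part (i) applies to the lower hybrid wave equation $u_t+2(|u|^2u)_x+u_{xxx}=0$, which has $\lambda=0$.

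\section{Characterization of the integrable equations}\label{rigid}

The frequencies found in Theorem~\ref{thm:threshold} leave only small relative gaps near zero. Nevertheless, they cannot fill an interval.

\begin{thm}\label{thm:countable}
Let $\alpha,\beta$ be real, and suppose \eqref{pde} is neither the Hirota equation $\alpha=0<\beta$ nor the Sasa-Satsuma equation $\beta=3\alpha>0$. Then there is $\eps_0>0$ such that oscillatory solitons with $c>0$ exist for at most countably many values of $|\nu|/c^{3/2}$ in $(0,\eps_0)$.
\end{thm}

\begin{proof}
By \eqref{poh}, we may use the normalization of section~\ref{map}, with $\lambda\notin\{1,4\}$. Call $\eps\in(0,\eps_0)$ \emph{persistent} if all nearby parameter values give solitons whose centres vary continuously.

At a centre, $a''$ and $j''$ cannot both vanish, because the system \eqref{red} would then be at an equilibrium. By the implicit function theorem, the zero set of the analytic map $(x,\eps)\mapsto(a',j')$ is locally contained in an analytic graph over the $\eps$-axis. So near each of its points, the zero set is either this whole graph or an isolated point. There are only countably many isolated points. It therefore suffices to show that no value is persistent.

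Suppose, to the contrary, that $(\eps_1,\eps_2)$ is a component of the open set of persistent values. The centre is analytic on this interval.

\smallskip
\emph{Step 1. If $\eps_1>0$, then $f_{\eps_1}$ is a soliton. If $\eps_1=0$, then the number of peaks is bounded as $\eps\to0$.}

First let $\lambda>0$. Then $|\Psi|^2\asymp\eps$ everywhere, so Lemma~\ref{lem:pass} applies at every peak, and all critical points are non-degenerate. Hence the centre is the $N$th critical point, with $N$ constant on $(\eps_1,\eps_2)$. This proves the second claim. If $\eps_1>0$ and $f_{\eps_1}$ were not a soliton, it would have infinitely many critical points. By continuity, $Y$ would vanish at the $N$th one, contradicting Lemma~\ref{lem:sym}.

Now let $\lambda\leq0$, where $\Psi$ need not be small. We bound $\mathcal M=\int a^2dx$ by means of an action. Put $Q=|q|$ and $P=w/(2Q)$, so that
\[
Q^2=\eps-\lambda|P|^2\geq\eps,\qquad j=2|P|^2,\qquad P'=\tfrac i2Qf-\tfrac{i\lambda}{2Q}\Re(\bar fP)P .
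\]
The last equation and $f''=f-2a^2f+2QP$ are the Euler-Lagrange equations of
\[
\mathcal A=\int\Big(|f'|^2+|f|^2-|f|^4+4\sqrt{\eps-\lambda|P|^2}\,\Re(\bar fP)-4\Im(\bar PP')\Big)dx .
\]
By \eqref{series} and symmetry, the solitons and their $\eps$-derivatives decay exponentially, locally uniformly in $\eps$. So only the explicit dependence on $\eps$ contributes to $d\mathcal A/d\eps$. In addition, $4\Im(\bar PP')=r(2-\eps/Q^2)$. Together with \eqref{poh}, these facts give
\[
\frac{d\mathcal A}{d\eps}=\Theta,\qquad \mathcal A=\tfrac23\mathcal M+\eps\Theta,\qquad\text{where }\Theta=\int\frac{r}{Q^2}\,dx .
\]

Wherever $r<0$, relation \eqref{ints} gives $|f'|<a$. Then $j\leq a^2$, and so $|r|/Q^2\leq2a|P|/Q\leq\sqrt{2/\eps}\,a^2$. Thus $\Theta\geq-\sqrt{2/\eps}\,\mathcal M$. For $\sqrt{2\eps_0}\leq\frac16$, we conclude that
\[
\mathcal M\leq2\mathcal A,\qquad \frac{d}{d\eps}\big(\log\mathcal A+4\sqrt{2\eps}\,\big)\geq0 .
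\]
Hence $\mathcal M$ stays bounded as $\eps$ decreases to $\eps_1$.

If $\eps_1>0$, Fatou's lemma shows that $f_{\eps_1}$ is square integrable on its maximal interval of existence. Equation \eqref{ode} can be read as a real-linear equation with locally integrable coefficients, so this interval is $\mathbb R$ and $f_{\eps_1}$ is a soliton. If $\eps_1=0$, then for any fixed $N$ and small $\eps$, Lemma~\ref{lem:pass} applies to the first $N$ peaks, and each contributes at least $1$ to $\mathcal M$. So the number of peaks is bounded.

\smallskip
\emph{Step 2. The case $\eps_1>0$ is impossible.}

We use the two-pulse cascade mechanism of \cite{MHO}. The last peak of the soliton $f_{\eps_1}$ is the mirror image of its first peak. It is non-degenerate, so it continues to a peak $\tilde x(\eps)$ of $f_\eps$ for $\eps$ near $\eps_1$. Define the analytic function
\[
\Delta(\eps)=Rs(\tilde x(\eps))-s_1(\eps),\qquad \Delta(\eps_1)=0 .
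\]
At a peak with small $\eta$, the vector $s$ determines $(f,f',f'')$ up to a phase, through \eqref{ints}. Hence $f_\eps$ decays monotonically after $\tilde x$ if and only if $\Delta(\eps)=0$.

If $\Delta\equiv0$, all nearby values give solitons, centred midway between the first peak and $\tilde x$. Then $\eps_1$ is persistent, which contradicts its being an endpoint of a component.

Otherwise, $\Delta\neq0$ just to the right of $\eps_1$, and $\Delta/|\Delta|$ has a limit as $\eps\downarrow\eps_1$. The peak $\tilde x$ is then followed by a valley $x_0(\eps)$, which is analytic in $\eps$. By continuous dependence, $a(x_0)\to0$ as $\eps\downarrow\eps_1$. Formula \eqref{deep1} shows that $\omega^-/|\omega^-|$ has a limit. Since $\kappa\neq0$ at $\eps_1$, formula \eqref{deep3} shows that $Y(x_0(\eps))$ changes sign infinitely often.

This analytic function therefore has an isolated zero $\eps'\in(\eps_1,\eps_2)$. The centre of $f_{\eps'}$ is $x_0(\eps')$, where $a''\neq0$. So $(x_0(\eps'),\eps')$ is an isolated zero of $(a',j')$, and $\eps'$ is not persistent. This is again a contradiction.

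\smallskip
Consequently $\eps_1=0$. But then Step 1 contradicts Proposition~\ref{prop:bounded}.
\end{proof}

Combining Theorem~\ref{thm:countable} with Theorem~1 of \cite{AMW1}, we obtain the following characterization.

\begin{cor}\label{cor}
For real $\alpha,\beta$, the following statements about equation \eqref{pde} are equivalent.

{\rm(a)} It has an oscillatory soliton for every $(c,\nu)$ in the range \eqref{kin} with $\nu\neq0$.

{\rm(b)} For some $c>0$, it has oscillatory solitons for an uncountable set of frequencies in every neighbourhood of $\nu=0$.

{\rm(c)} For some $c>0$, it has oscillatory solitons with a bounded number of peaks along a sequence $\nu\to0$.

{\rm(d)} It is the Hirota equation or the Sasa-Satsuma equation.
\end{cor}

Here (d) implies the other statements by \cite{AMW1}, and (a) implies (b). Theorem~\ref{thm:countable} shows that (b) implies (d). Identity \eqref{poh} and Proposition~\ref{prop:bounded} show that (c) implies (d).

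\section{Concluding remarks}\label{conclude}

The map \eqref{themap} explains the shapes found in \cite{AMW1}. For $\lambda>0$, the vector $s$ moves on a surface that is a sphere after rescaling, and a soliton must start and end at the pole $s=0$. Each peak turns the sphere through the angle $\pi\sqrt\lambda$, and each valley turns it through a right angle about the polar axis. For the Hirota equation, one peak makes a full turn. For the Sasa-Satsuma equation, it makes a half turn, so two peaks are needed. For $\lambda<0$ the sphere is replaced by a hyperboloid, and $\lambda_*$ is the value at which the combined motion changes from elliptic to hyperbolic.

Several questions are not settled here. The method covers only $c>0$ and small $\eps$. Existence at small frequencies is undecided for $\lambda=\lambda_*$ and for $\lambda\in\mathcal E\setminus\{1\}$, although Theorem~\ref{thm:countable} and Corollary~\ref{cor} do cover these values. For $\lambda<\lambda_*$, solitons whose defect $w$ is not small have not been ruled out. The stability of the waves with many peaks is also open.

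\appendix

\section{}\label{A}

Here we prove Lemma~\ref{lem:pass}. Note that $\eps\lesssim\eta$.

\emph{Shape of the amplitude.} At the peak, \eqref{ints} gives $a=1+O(\eta)$. While $a\geq\frac12$, the equation for $a$ in \eqref{red} is an $O(\eta)$ perturbation of $a''=a-2a^3$ on a bounded interval. So the peak is non-degenerate and $a$ decreases to $\frac12$.

By \eqref{convex}, $a$ then either decays exponentially, or reaches a single non-degenerate minimum $x_0$ and returns to $\frac12$. In both cases $\int a\,dx=O(1)$, so $|\Psi|^2\asymp\eta$ by Gronwall's inequality. In the second case, \eqref{ints} gives $a'=\sqrt3/4+O(\eta)$ when $a$ returns to $\frac12$, and $a$ rises monotonically to a peak $x_2$.

At the valley, put $a_0=a(x_0)$ and $t=j_0/a_0^2$. Since $|w|\lesssim\sqrt{\eta j}$, relation \eqref{ints} gives $t^2-1+a_0^2=O(\sqrt{\eta t})$. Hence $t\asymp1$, then $a_0^2\asymp j_0\lesssim\eta$, and finally $t=1+O(\sqrt\eta)$.

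We now work on $[x_0,x_2]$. The interval $[x_1,x_0]$ is handled by reflection. From \eqref{convex}, we have $\int_{x_0}^xa^m\,dx\lesssim a(x)^m$ for $m=1,3$, and $\int_{x_0}^{x_2}(a_0/a)\,dx\lesssim1$. The spinor equation gives $p=p(x_0)+O(\sqrt\eta\,a)$. Therefore
\begin{equation}\label{basic}
\begin{gathered}
j\lesssim a_0^2+\eta a^2,\qquad j-j_0=O(\eta a),\qquad j'=O(\eta a),\\
|w|\lesssim\sqrt\eta\,a_0+\eta a,\qquad |f'|\lesssim a .
\end{gathered}
\end{equation}
Put $E=a+a_0/a+\eta$ and $\mu=a'/a\geq0$. Then $\int E\,dx=O(1+\eta L)$ and
\begin{equation}\label{mu}
\mu^2=1-a^2-j^2/a^4+2r/a^2 ,
\end{equation}
so $\mu=1+O(E)$. Integrating $\mu$ over both halves gives the stated formula for $L$.

\emph{Phase of $f$.} Put $z=\frac12(f+f'+w)$ and $y=\frac12(f-f'+w)$. Reflection interchanges $z$ and $\bar y$. On $[x_0,x_2]$, we have $\Re(z/f)\geq\frac13$ and $f/z=1+O(E)$. From \eqref{sys},
\[
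z'=z+\big(\tfrac i2(\eps-\lambda j)-a^2\big)f,\qquad 2\Im(f\bar z)=-j-j' .
\]
Hence
\[
(\arg z)'=\frac{a^2(j+j')}{2|z|^2}+\frac{\eps-\lambda j}2\Re\frac fz=\frac{\eps+(1-\lambda)j_0}2+O(\eta E).
\]
The same formula holds for $\arg y$ on $[x_1,x_0]$.

At the peaks, $\arg(z/f)$ and $\arg(y/f)$ are $O(\eta)$. At the valley, they are $\pi/4+O(\sqrt\eta)$ and $-\pi/4+O(\sqrt\eta)$. Moreover, \eqref{ints} gives $4\Re(z\bar y)=|w|^2+a^4=O(\eta a_0^2)$ there, so
\begin{equation}\label{zy}
\arg(z/y)(x_0)=\pi/2+O(\eta).
\end{equation}
It follows that
\begin{equation}\label{phase}
\begin{aligned}
\theta(x_2)-\theta(x_1)&=\tfrac\pi2+\tfrac12\big(\eps+(1-\lambda)j_0\big)L+O(\eta+\eta^2L),\\
\theta(x_0)-\theta(x_1)&=\tfrac\pi4+O(\sqrt\eta+\eta L).
\end{aligned}
\end{equation}

\emph{The spinor.} On $[x_1,x_2]$, define
\[
H=\int_{x_0}^x2a^3dx,\qquad F=f'+e^{i\theta}H,\qquad \Phi=e^{-B(F)}\Psi .
\]
By \eqref{sys} and \eqref{basic},
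\[
|F|\lesssim a,\qquad F'=f+w+O(\eta a),\qquad [B(F),B(f)]=-\tfrac i2\lambda j\diag(1,-1).
\]
With $\mathrm{ad}$ denoting the commutator with $B(F)$, the formula for the derivative of a matrix exponential gives
\begin{align*}
\Phi'&=\Big(e^{-\mathrm{ad}}B(f)-\frac{1-e^{-\mathrm{ad}}}{\mathrm{ad}}B(F')\Big)\Phi\\
&=\big(-\tfrac12[B(F),B(f)]-B(w)+O(\eta a)\big)\Phi .
\end{align*}
Now $B(w)\Psi=i\diag(\eps-\frac12\lambda j,\frac12\lambda j)\Psi$ and $\Phi=\Psi+O(\sqrt\eta\,a)$. Thus
\begin{equation}\label{Phi}
\Phi'=i\diag\big(\tfrac34\lambda j_0-\eps,\,-\tfrac34\lambda j_0\big)\Phi+O(\eta^{3/2}a).
\end{equation}

To evaluate $H$ at a peak, put $\Gamma(a)=\int_0^a2b^2(1-b^2)^{-1/2}db$, so that $\Gamma(1)=\pi/2$. Where $a\leq\frac12$ on $[x_0,x_2]$, equation \eqref{mu} gives $|H'-\Gamma(a)'|\lesssim j^2/a+a|r|$. Where $a\geq\frac12$, the perturbation of the equations for $a$ and $a'^2$ has size $O(\eta^2+\sup|r|)$. Using \eqref{basic}, we get
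\begin{equation}\label{H}
H(x_2),\ -H(x_1)=\pi/2+O(\eta^{3/2}+\sup|r|).
\end{equation}
In particular, $F=e^{i\theta}(\pi/2+O(\eta))$ at $x_2$, and $F=e^{i\theta}(-\pi/2+O(\eta))$ at $x_1$.

Integrating \eqref{Phi} and using \eqref{phase}, we obtain the first line of \eqref{themap} with $\Omega$ replaced by
\[
\tilde\Omega=\tfrac\pi2+\tfrac12\big(3\eps+(1-4\lambda)j_0\big)L+O(\eta+\eta^2L).
\]
We also obtain the stated formula for $\hat\Psi(x_0)$. Next, $|[\Phi(x_0)]_1|=|\hat p|+O(\eta^{3/2})$ and $[\Phi(x_0)]_1=p(x_0)(1+O(\sqrt\eta))$. This gives the formula for $j_0$, and hence $j_0=2|\hat p|^2+O(\eta^{3/2})$. So
\[
\tilde\Omega-\Omega=O\big(\eta(1+|\log(j_0/\eta)|)\big).
\]
This error multiplies only the component $\hat p=O(\sqrt{j_0}+\eta^{3/2})$, and it therefore contributes $O(\eta^{3/2})$. This proves (ii).

For the rise to the first peak, take $x_0=-\infty$ and $a_0=j_0=0$. The estimates \eqref{basic}, \eqref{Phi}, \eqref{H} still hold. They give $[\Phi]_1=O(\eps^{3/2})$ and $|[\Phi]_2|=\sqrt\eps+O(\eps^{3/2})$, as claimed. Case (i) is the reflection of this case.

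\section{}\label{B}

Here we prove Lemma~\ref{lem:deep}. Write $(f,f',f'')=\sum_\sigma Z_\sigma(1,\rho_\sigma,\rho_\sigma^2)$, with $\sigma\in\{+,0,-\}$. Equation \eqref{ode} becomes
\[
Z'=\diag(\rho_+,\rho_0,\rho_-)Z+\mathcal N(Z),
\]
where $\mathcal N$ is cubic and depends smoothly on $\eps$, including at $\eps=0$. Reflection acts by $Z_\pm\to\bar Z_\mp$, $Z_0\to\bar Z_0$.

At the valley, $|w|\asymp\sqrt\eps\,a_0$ and $|z|\asymp|y|\asymp a_0\lesssim\sqrt\eps$. Also $(Z_+,Z_0,Z_-)=(z,-w,y)+O(\eps a_0)$. Define
\[
\omega^+=-\eps^{-1}Z_0\bar Z_+|Z_+|^{-1+3i\kappa/k},\qquad \omega^-=-\eps^{-1}\bar Z_0Z_-|Z_-|^{-1+3i\kappa/k},
\]
evaluated at $x_0$. Then $\eps|\omega|^2\asymp a_0^2\asymp j_0$. Formula \eqref{deep2} follows from \eqref{zy}, and formula \eqref{deep3} follows from $\arg(y/f)=-\pi/4+O(\sqrt\eps)$. Since reflection interchanges $\omega^\pm$, it remains to prove the first formula in \eqref{deep1}.

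Translate and rotate the solution so that $Z_+(x_0)=e^{\rho_+x_0}$. Then $e^{kx_0}\asymp a_0$, and $Z_0(x_0)=Ae^{\rho_0x_0}$ with $A=-\eps\omega^+$.

Let $Z^u$ be the orbit given by \eqref{series}. Along it, $d\mathcal N(Z^u)=O(e^{2kx})$. So a Volterra iteration from $-\infty$ gives a unique solution of the variational equation of the form
\[
Z^A=(0,Ae^{\rho_0x},0)+O(|A|e^{2kx}).
\]
It is real-linear in $A$ and smooth in $\eps$. Put
\[
\tilde Z=Z-Z^u-Z^A-\big(0,0,Z_-(x_0)e^{\rho_-(x-x_0)}\big).
\]
The last term is $O(a_0^2e^{-kx})$, and $\tilde Z(x_0)=O(a_0^3)$. For $x_0\leq x\leq2$, as long as $|\tilde Z|\leq a_0$, we have $|Z-Z^u|\lesssim a_0$ and hence
\[
\tilde Z'=\diag(\rho_+,\rho_0,\rho_-)\tilde Z+O\big(e^{2kx}|\tilde Z|+a_0^2e^{kx}\big).
\]
Gronwall's inequality, applied to $e^{-kx}|\tilde Z|$, gives $|\tilde Z|\lesssim a_0^2e^{kx}(1+x-x_0)$. This is much smaller than $a_0$, so the bound holds on the whole interval.

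Thus $Z=Z^u+Z^A+O(a_0^2\log(1/a_0))$ near the first peak of $Z^u$, which is close to $x=\log2$. The value of $\eps s$ at the nearby peak is a smooth function of these data. Expanding it to first order and dividing by $\eps$ yields \eqref{deep1}, with $\mathcal L$ smooth in $\eps$.

At $\eps=0$, the orbit $Z^u$ has $w=j=0$. The variations therefore satisfy
\[
\delta w'=-i\lambda f\,\delta j,\qquad \delta j'=f\Im\delta w,\qquad (\delta w,\delta j)(-\infty)=(-A,0).
\]
Since $\int f\,dx=\pi/2$ up to the peak, we get $\mathcal L\omega=(\Re\omega,C\Im\omega,S\Im\omega)$ at $\eps=0$. This map is injective by \eqref{CS}.

\section{}\label{C}

Here we treat $\lambda=n^2$ with an integer $n\geq3$.

\subsection*{Even $n$}
Write $n=2m$ with $m\geq2$, so that $S=0$ and $C=\pm1$. We first find the value $Y_1$ of $Y$ at the first peak. In the variable $\psi=\int_{-\infty}^xa\,dx$, equations \eqref{ints} and \eqref{red} give
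\begin{gather*}
a_{\psi\psi}+a=2\eps^2J^2/a^5-\eps X/a^2,\qquad X_\psi=\eps JY/a^3,\\
J_\psi=Y,\qquad Y_\psi=1-n^2J-\eps JX/a^3 .
\end{gather*}
By \eqref{series} and the spinor equation, the functions $a/\psi$, $J/\psi^2$, $Y/\psi$ converge uniformly on $0<\psi\leq2$ as $\eps\to0$. The limits are given by
\[
a=\sin\psi,\qquad J=J^0=\frac{\sin^2m\psi}{2m^2},\qquad Y=J^0_\psi .
\]
Hence $X/(\eps\psi)$ converges uniformly to $X^1/\psi$, where
\[
X^1=\int_0^\psi v\,d\psi,\qquad v=\frac{\cos m\psi}{2}\Big(\frac{\sin m\psi}{m\sin\psi}\Big)^3 .
\]

Variation of constants in the equations for $a$ and for $(J,Y)$ gives
\begin{align*}
a_\psi(\pi/2)&=\eps^2\int_0^{\pi/2}\Big(\frac{2(J^0)^2}{\sin^4\psi}-\frac{X^1}{\sin\psi}\Big)d\psi+o(\eps^2),\\
CY(\pi/2)&=-\eps^2\int_0^{\pi/2}\frac{J^0X^1\cos n\psi}{\sin^3\psi}\,d\psi+o(\eps^2).
\end{align*}
Near $\psi=\pi/2$, we have $a_{\psi\psi}\to-1$ and $Y_\psi\to C$. Therefore $Y_1=C\eps^2(\mathcal D+o(1))$, where
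\[
\mathcal D=\int_0^{\pi/2}\Big(\frac{2(J^0)^2}{\sin^4\psi}-\Big(1+\frac{J^0\cos n\psi}{\sin^2\psi}\Big)\frac{X^1}{\sin\psi}\Big)d\psi .
\]

We claim that $\mathcal D<0$. The function $\sin l\psi/\sin\psi$ has non-negative Fourier coefficients for each integer $l\geq1$. So $v=\sum v_l\cos l\psi$, with odd $l\geq1$ and $v_l\geq0$, and
\[
\sum v_l=v(0)=\tfrac12,\qquad \sum l^2v_l=-v''(0)=\tfrac12(2m^2-1).
\]
Both $X^1/\sin\psi$ and $J^0\cos n\psi/\sin^2\psi$ are even, $\pi$-periodic, and have non-negative Fourier coefficients. The first has mean $\sum v_l/l$, which is at least $\frac12(2m^2-1)^{-1/2}$ by Jensen's inequality. By Parseval's identity, $(\sin m\psi/\sin\psi)^4$ has mean $m(2m^2+1)/3$. Consequently,
\[
\frac2\pi\mathcal D\leq\frac{2m^2+1}{6m^3}-\frac1{2\sqrt{2m^2-1}} .
\]
The right side is negative exactly when $m^6-4m^4+2m^2+1>0$, and this holds for all $m\geq2$. (It vanishes for $m=1$, which is the Hirota equation.)

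We now follow the later peaks. Put $b=2iCY_1$, so that $|b|\asymp\eps^2$. Let $\omega_l^\pm$ be the numbers given by Lemma~\ref{lem:deep} for the $l$th valley. Put $\omega_0^+=0$, and put $\omega_l^\pm=0$ if $f_\eps$ decays after its $l$th peak.

Suppose $|\omega^+_{l-1}|\leq3|b|$. Then $s(x_l)=s_1+O(\eps^2)$. Since $G^2=\pm I$, Lemma~\ref{lem:pass} gives $J=O(\eps^2)$ at the next valley. So Lemma~\ref{lem:deep} applies there, and \eqref{deep1} improves the bound to $\omega_l^-=O(|b|)$. Comparing the two expressions \eqref{deep1} for $s(x_l)$, we find
\[
\overline{\omega_l^-}=\omega^+_{l-1}+b+O(\eps|b|).
\]
In \eqref{deep2}, we have $\kappa/k=\eps/2+O(\eps^3)$ and $\ell=5\log(1/\eps)+O(1+|\log|\omega_l^-/b||)$. Thus
\[
\omega_l^+=e^{-i\Omega}(\omega^+_{l-1}+b)+O(\eps|b|),\qquad \Omega=\tfrac\pi2+\tfrac{15}2\tau .
\]
The partial sums of $e^{-il\Omega}$ have modulus less than $2$. By induction, for $N\leq K/\tau$,
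\begin{equation}\label{geom}
\omega_N^+=b\sum_{l=1}^Ne^{-il\Omega}+O(N\eps|b|).
\end{equation}

For fixed $N$, the sum has modulus $|\sin(N\Omega/2)/\sin(\Omega/2)|\gtrsim\tau\gg\eps$. So $\omega_N^+\neq0$ for small $\eps$, which proves Proposition~\ref{prop:bounded} in this case.

Next, \eqref{deep1} and \eqref{geom} give
\[
Y(x_{N+1})=Y_1\Big(\frac{\sin((N+\frac12)\Omega)}{\sin(\Omega/2)}+o(1)\Big).
\]
For a suitable $N\asymp1/\tau(\eps_1)$, this changes sign on $[\eps_1,(1+\delta)\eps_1]$, unless $f_\eps$ decays earlier for some $\eps$ in the interval. In both cases there is a soliton with $w=O(\eps)$, which proves Theorem~\ref{thm:threshold}(i) in this case.

\subsection*{Odd $n$}
Suppose that $N$-peak solitons exist along a sequence $\eps\to0$. We use $F$, $H$, $\Phi$ from Appendix~\ref{A}, defined separately on each interval between consecutive peaks and on the two tails. Put
\[
W=2[\Phi]_1\overline{[\Phi]_2}/\eps .
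\]
Since $C=0$, the matrix $G^2$ is anti-diagonal. By Lemma~\ref{lem:pass} and \eqref{Phi}, $\Phi/\sqrt\eps$ stays within $O(\eps)$ of the $e_2$-axis and the $e_1$-axis on alternate intervals. Hence $W=O(\eps)$.

Let $W_m$ be the value of $W$ at the $m$th valley, with $W_0=W_N=0$. Put $\theta_m=\theta(x_m)$, and define $\omega_m=W_me^{-i\theta_m}/\eps$ for $1\leq m\leq N$, with $\omega_0=0$. At a valley where $J$ is small, $|W_m|\asymp\sqrt J$ and $L\lesssim\log(1/(\eps J))$. At the other valleys, $L\lesssim\log(1/\eps)$. In both cases $L|W_m|\to0$. So \eqref{Phi} and \eqref{phase} give
\begin{equation}\label{slowW}
W=W_m+O(\eps a)+o(\eps),\qquad W_{m-1}e^{-i\theta_m}=-i\eps\,\omega_{m-1}+o(\eps),
\end{equation}
where the first formula holds on the interval that contains the $m$th valley, or on the corresponding tail.

Fix a small $\delta$, and consider the region $a\geq\sin\delta$ around the $m$th peak. To leading order, $a=\sin\psi$ with $\delta\leq\psi\leq\pi-\delta$, and
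\[
J=\big(1+(-1)^m\cos n\psi\big)/n^2,\qquad Y=J_\psi .
\]
Write $F=e^{i\theta}(\sigma+i\eps J/a)$ with $\sigma=a'+H$. To leading order, $\sigma=\psi$ before the peak and $\sigma=\psi-\pi$ after it.

Since $F/f$ is real up to $O(\eps)$ and $W=O(\eps)$, we have $X=O(\eps)$ in this region. Then \eqref{red} gives $\sigma'=a+O(\eps^2)$. As $X$ is bounded everywhere and $\delta$ is arbitrary, we also have $\sup|r|=o(\eps)$. So by \eqref{H}, $\sigma$ jumps by $-\pi+o(\eps)$ at the peak.

The matrix $e^{-B(F)}$ acts as a rotation through the angle $-n\sigma+O(\eps^2)$ about the axis with phase $\theta+\eps J/(a\sigma)+O(\eps^3)$. Therefore
\[
We^{-i\theta_m}=X+\frac{\eps JY}{a\sigma}+i\Big(Y\cos n\sigma-\frac{1-n^2J}{n}\sin n\sigma\Big)+O(\eps^2).
\]
By \eqref{red}, the last bracket is constant up to $O(\eps^2)$ on each side of the peak. Because $n$ is odd, it changes sign at the peak, up to $o(\eps)$.

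The change in the real part across the region is found from $X_\psi=\eps JY/a^3$. For odd $m$, it equals $\eps(I_\delta+o(1))$, where
\[
I_\delta=\frac1{n^3}\int_\delta^{\pi-\delta}\frac{(1-\cos n\psi)\sin n\psi}{\sin^3\psi}\,d\psi-\frac2{n^2\delta}+O(\delta).
\]
For even $m$, the sign is reversed. The term with $\cos n\psi$ is odd about $\pi/2$ and drops out. For the other term, we use
\[
\frac{\sin n\psi}{\sin\psi}=n-4\sum_{l=1}^{(n-1)/2}\sin^2l\psi,\qquad \int_0^\pi\frac{\sin^2l\psi}{\sin^2\psi}\,d\psi=\pi l .
\]
This gives $I_\delta=I+O(\delta)$, with
\[
I=-\frac{\pi(n^2-1)}{2n^3}.
\]

Combining these results with \eqref{slowW}, and letting first $\eps\to0$ and then $\delta\to0$, we obtain
\[
\omega_m=i\,\overline{\omega_{m-1}}+(-1)^{m-1}I+o(1).
\]
Hence $(-1)^{m-1}(\Re\omega_m-\Im\omega_m)$ increases by $I+o(1)$ at each step. Since $\omega_0=\omega_N=0$, we must have $I=0$. This holds only for $n=1$, which is the Sasa-Satsuma equation. The proof of Proposition~\ref{prop:bounded} is now complete.

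\end{document}
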